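\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\restated}[2]{\medskip\noindent{\bf Theorem~\ref{#1} (restated).} {\it #2}}

\begin{document}
\title{The Approximation Threshold for the Core of Partitioned Matching Games is 4/5}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Approximation Threshold for the Core}
\institute{}
\maketitle

\begin{abstract}
In a partitioned matching game $(N,v)$, the players own disjoint vertex sets of an edge-weighted graph, and a coalition is worth the maximum weight of a matching on its vertices. Benedek, Bir\'o, Kern, P\'alv\"olgyi and Paulusma proved that deciding core non-emptiness is co-\NP-hard for these games and for $b$-matching games. We determine exactly how far their hardness result for partitioned matching games extends to the $\alpha$-core, in which each coalition~$S$ must receive at least $\alpha v(S)$. For arbitrary weights, we can in polynomial time either find an allocation in the $\frac45$-core or conclude that the core is empty. For every $\alpha>\frac45$, it is co-\NP-hard to distinguish a non-empty core from an empty $\alpha$-core, even with unit weights and boundedly many vertices per player. A constant gap persists for three vertices per player and for $b$-matching games with $b\leq 3$. For testing a given allocation of a partitioned matching game, we prove hardness for every $\alpha>0$.
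\end{abstract}

\section{Introduction}\label{s-intro}

Partitioned matching games were introduced by Benedek et al.~\cite{BBKPP} as a model for international kidney exchange. The players are countries, the vertices are patient-donor pairs, and the edges are possible exchanges. A core allocation leaves no group of countries better off on its own, but it is co-\NP-hard to decide if one exists~\cite{BBKPP}. A programme might settle for guaranteeing each group a fixed fraction of what that group could achieve alone. Our aim is to find the largest fraction for which the problem becomes tractable. We first fix our terminology.

\subsection{Basic Terminology}\label{s-basic}

A {\it game} $(N,v)$ consists of a set $N=\{1,\ldots,n\}$ of {\it players} and a value $v(S)\geq 0$ for each {\it coalition} $S\subseteq N$, where $v(\emptyset)=0$. For $x\in\R^N$, let $x(S)=\sum_{p\in S}x_p$. We call $x(N)$ the {\it total} of $x$, and $x(S)-v(S)$ the {\it excess} of~$S$. An {\it allocation} is a vector of total $v(N)$.

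For $0<\alpha\leq 1$, the {\it $\alpha$-core} is the set of allocations $x$ with $x(S)\geq\alpha v(S)$ for all $S\subseteq N$. The $1$-core is the {\it core}. A {\it cover} is a vector $x$, of any total, with $x(S)\geq v(S)$ for all $S\subseteq N$. Covers are non-negative. By scaling, the $\alpha$-core is non-empty if and only if some cover has total at most $v(N)/\alpha$.

Let $G=(V,E)$ be a graph with positive rational edge weights~$w$. A partition $(V_1,\ldots,V_n)$ of $V$ defines a {\it partitioned matching game}. Here, player $p$ {\it owns} $V_p$, and $v(S)$ is the maximum weight of a matching in the subgraph induced by $V_S=\bigcup_{p\in S}V_p$. The {\it width} of the game is $\max_p|V_p|$. In a {\it $b$-matching game}, the players are the vertices, and $v(S)$ is the maximum weight of a set of edges of $G[S]$ that meets each vertex $u$ at most $b(u)$ times. A game of either kind is {\it uniform} if $w\equiv 1$.

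We study the following approximate versions of the problems P1--P3 of~\cite{BBKPP}.
\begin{description}
\item[P1($\alpha$).] Given an allocation $x$, distinguish the case where $x$ is in the core from the case where $x$ is not in the $\alpha$-core.
\item[P2($\alpha$).] Distinguish the case where the core is non-empty from the case where the $\alpha$-core is empty.
\item[P3($\alpha$).] Find an allocation in the $\alpha$-core, or report correctly that the core is empty.
\end{description}
Decreasing $\alpha$ can only make these problems easier. Any algorithm for P3($\alpha$) also solves P2($\alpha$).

\subsection{Known Results}\label{s-known}

For $\alpha=1$, all three problems are polynomial-time solvable for $b$-matching games with $b\leq 2$~\cite{BKPW} and for partitioned matching games of width at most~$2$~\cite{BBKPP}. Bir\'o et al.~\cite{BKPW} showed that P1($1$) is co-\NP-complete for uniform $b$-matching games with $b\leq 3$. The main theorem of Benedek et al.~\cite{BBKPP} states that P2($1$) and P3($1$) are co-\NP-hard for these games. They also transferred all three hardness results to uniform partitioned matching games of width~$3$. Membership of P2($1$) in co-\NP, which they asked about, follows from a general theorem of Greco et al.~\cite{GMPS}. Recently, Aziz and Cs\'aji~\cite{AC} deduced from~\cite{BBKPP} that the nucleon, which refines the best non-empty $\alpha$-core, is \NP-hard to compute exactly for both classes. None of these results gives hardness for a constant $\alpha<1$, and we are not aware of an earlier result that does.

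For games of width~$1$, the $\frac23$-core is always non-empty, and we can find an allocation in it in polynomial time~\cite{FK,Va}. Summing over the vertices of each player solves P3($\frac23$) for all partitioned matching games. Xiao, Lu and Fang~\cite{XLF} obtained the same factor for the variant of $b$-matching games in which edges may be used repeatedly.

\subsection{New Results}\label{s-new}

The known results leave the whole range $\frac23<\alpha<1$ open. Our first two theorems settle it for P2 and P3; see also Table~\ref{t-table}.

\begin{theorem}\label{t-alg}
\emph{P2($\frac45$)} and \emph{P3($\frac45$)} are polynomial-time solvable for partitioned matching games with arbitrary weights and arbitrary width.
\end{theorem}

\begin{theorem}\label{t-hard}
For every $\alpha>\frac45$ there is a constant $c$ such that \emph{P2($\alpha$)} and \emph{P3($\alpha$)} are co-\NP-hard for uniform partitioned matching games of width at most~$c$.
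\end{theorem}

\noindent
The next theorem strengthens the main theorem of~\cite{BBKPP} under its original restrictions. As width~$2$ and $b\leq 2$ are tractable, the bound~$3$ cannot be lowered unless ${\sf P}=\NP$.

\begin{theorem}\label{t-three}
There is a constant $\alpha<1$ such that \emph{P1($\alpha$)}--\emph{P3($\alpha$)} are co-\NP-hard for uniform partitioned matching games of width at most~$3$, and for uniform $b$-matching games with $b\leq 3$.
\end{theorem}

\noindent
If the width is unrestricted, then testing a given allocation has no positive threshold at all.

\begin{theorem}\label{t-member}
For every $\alpha>0$, \emph{P1($\alpha$)} is co-\NP-hard for uniform partitioned matching games, even if $G$ is a disjoint union of stars.
\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r|c|c|c}
 & P1($\alpha$) & P2($\alpha$) & P3($\alpha$)\\ \hline
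$0<\alpha\leq\frac23\;$ & {\bf co-\NP-hard} & poly & poly\\
$\frac23<\alpha\leq\frac45\;$ & {\bf co-\NP-hard} & {\bf poly} & {\bf poly}\\
$\frac45<\alpha<1\;$ & {\bf co-\NP-hard} & {\bf co-\NP-hard} & {\bf co-\NP-hard}\\
$\alpha=1\;$ & co-\NP-hard & co-\NP-hard & co-\NP-hard
\end{tabular}
\vspace*{2mm}
\caption{The classification for partitioned matching games, with new entries in bold. The algorithms allow arbitrary weights, and the hardness results hold for $w\equiv1$.}\label{t-table}
\end{table}

We prove Theorem~\ref{t-alg} in Section~\ref{s-alg}. The key step is an inequality between a linear programming bound and the marginal contributions of the players, which we derive from the minors of a Tutte matrix. Theorems~\ref{t-hard}--\ref{t-member} are proven in Section~\ref{s-hard}. There we use the fact that small cliques act as parity tests on a coalition. Section~\ref{s-con} lists some open problems.

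\section{The Proof of Theorem~\ref{t-alg}}\label{s-alg}

Fix a partitioned matching game $(N,v)$. A vertex set is {\it poor} if it meets at most two of the sets $V_p$, and {\it rich} otherwise. Let $\mathcal B$ be the family of poor sets of odd size at least~$3$, and write $k_B=(|B|-1)/2$. We let $f$ be the optimum of the following linear program, which is the dual program of Edmonds~\cite{Ed} restricted to poor sets:
\begin{equation}\label{e-lp}
\begin{array}{ll}
\text{minimize } & \displaystyle y(V)+\sum_{B\in\mathcal B}k_Bz_B\\[4pt]
\text{subject to } & \displaystyle y_u+y_{u'}+\sum_{B\ni u,u'}z_B\geq w(uu')\quad (uu'\in E),\qquad y,z\geq 0.
\end{array}
\end{equation}

\begin{lemma}\label{l-cover}
A cover of total $f$ can be found in polynomial time.
\end{lemma}

\begin{proof}
The program dual to (\ref{e-lp}) asks for a fractional matching whose restriction to each $G[V_p\cup V_q]$ lies in the matching polytope. These constraints can be separated in polynomial time~\cite{PR}. Hence, the ellipsoid method yields an optimal solution $(y,z)$ of (\ref{e-lp}) with support of polynomial size~\cite{GLS}. Set
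$$x_p=y(V_p)+\sum_{B\in\mathcal B}z_B\lfloor |B\cap V_p|/2\rfloor.$$
For each $B\in\mathcal B$, exactly one of the numbers $|B\cap V_p|$ is odd. Therefore $x(S)=y(V_S)+\sum_B z_B\lfloor|B\cap V_S|/2\rfloor$, and in particular $x(N)=f$. Summing the constraints of (\ref{e-lp}) over a maximum weight matching of $G[V_S]$ gives $v(S)\leq x(S)$. \qed
\end{proof}

Consider a feasible solution $(y,z)$ of (\ref{e-lp}). An edge is {\it tight} if its constraint holds with equality. For $X\subseteq V$, we write $D(X)=y(X)+\sum_{B\subseteq X}k_Bz_B$. The next lemma combines the dual step of Edmonds' algorithm with an argument familiar from packing edges and factor-critical subgraphs~\cite{CHP}.

\begin{lemma}\label{l-structure}
There exist a feasible solution $(y,z)$ of (\ref{e-lp}), a family $\mathcal K$ of disjoint rich sets of odd size, and a matching $R$ avoiding these sets, such that:
\begin{enumerate}
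\item[(i)] $D(V)=w(R)+\sum_{K\in\mathcal K}D(K)$;
\item[(ii)] every $B$ with $z_B>0$ that meets a set $K\in\mathcal K$ is contained in $K$;
\item[(iii)] for all $K\in\mathcal K$ and $u\in K$, the graph $G[K-u]$ has a perfect matching of weight $D(K)-y_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider triples $(y,z,\mathcal L)$, where $(y,z)$ is feasible and $\mathcal L\subseteq\mathcal B$ is a laminar family that contains the support of~$z$. Call an odd set $X$ {\it critical} if for every $u\in X$, the graph $G[X-u]$ has a perfect matching of tight edges that has $k_B$ edges inside each $B\in\mathcal L$ with $B\subseteq X$. Call the triple {\it admissible} if all members of $\mathcal L$ are critical.

The solutions that occur in admissible triples form a finite union of polyhedra, which is non-empty as we may take $\mathcal L=\emptyset$. So we can choose an admissible triple that minimizes $D(V)$. Deleting the sets $B$ with $z_B=0$ from $\mathcal L$ preserves admissibility, so we assume that $z>0$ on~$\mathcal L$.

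Let $G'$ be obtained from the graph of tight edges by contracting the maximal members of $\mathcal L$; we refer to the vertices of $G'$ as {\it nodes}. By admissibility, every matching of $G'$ {\it lifts} to a matching of tight edges of $G$ with $k_B$ edges inside each $B\in\mathcal L$. The lift misses just one vertex in each unmatched node, and we may choose this vertex freely.

By the Gallai--Edmonds Theorem (see~\cite{LP}), $G'$ has a node set $Z$ such that each component of $G'-Z$ is factor-critical or has a perfect matching, and $Z$ can be matched into distinct factor-critical components. We identify a component with the corresponding vertex set of~$G$. By lifting, every factor-critical component is critical. Call such a component {\it bad} if it is poor and $y$ is positive on all its vertices.

We claim that every set $\mathcal I$ of bad components has at least $|\mathcal I|$ neighbours in~$Z$. Suppose not, and make the following changes for a small $\epsilon>0$.
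\begin{itemize}
\item For each $K\in\mathcal I$, decrease $y$ by $\epsilon$ on $K$. If $|K|\geq 3$, put $K$ in $\mathcal L$ and increase $z_K$ by $2\epsilon$.
\item For each neighbour $X\in Z$ of $\mathcal I$, increase $y$ by $\epsilon$ on $X$. If $X\in\mathcal L$, decrease $z_X$ by $2\epsilon$.
\end{itemize}
No tight edge becomes violated, and all edges inside members of $\mathcal L$ keep their slack. So the new triple is admissible. Each $K\in\mathcal I$ changes $D(V)$ by $-\epsilon$, and each neighbour changes it by $+\epsilon$. This contradicts minimality and proves the claim.

By Hall's Theorem, the bad components can be matched into~$Z$. By the Mendelsohn--Dulmage Theorem, a single matching between $Z$ and the factor-critical components covers both $Z$ and all bad components. Let $\mathcal K$ consist of the rich factor-critical components that it leaves unmatched. Every other unmatched factor-critical component contains a vertex $u$ with $y_u=0$. Extending the matching inside the components and lifting it, we obtain a matching $R$ on $V_0=V\setminus\bigcup\mathcal K$ that misses only such vertices. Hence $w(R)=D(V_0)$, which gives~(i). Property~(ii) holds by construction, and (iii) holds because each $K\in\mathcal K$ is critical. \qed
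\end{proof}

Let $m_p=v(N)-v(N\setminus\{p\})$ be the {\it marginal contribution} of player~$p$. We will compare $f$ with these numbers by means of determinants.

For a matrix $X$ over $\R[t]$, let $\delta(X)$ be the largest degree of a minor that uses all rows of~$X$. Here, the zero polynomial has degree $-\infty$, and $\delta(X)=0$ if $X$ has no rows. By the Cauchy--Binet formula, $\det(XX^{\top})$ has degree $2\delta(X)$. The Hadamard--Fischer inequality (see~\cite{HJ}) states that the principal submatrices of a positive semidefinite matrix $\Gamma$ satisfy $\det\Gamma[I\cup J]\det\Gamma[I\cap J]\leq\det\Gamma[I]\det\Gamma[J]$. Apply it to $XX^\top$ and let $t\to\infty$. Writing $X_I$ for the submatrix with row set $I$, we obtain
\begin{equation}\label{e-sub}
\delta(X_{I\cup J})+\delta(X_{I\cap J})\leq\delta(X_I)+\delta(X_J).
\end{equation}

The following proof uses the description of the minors of a Tutte matrix by path-matchings, due to Cunningham and Geelen~\cite{CG}. It also takes two rows for each vertex. A related doubling is used by Oki and Soma~\cite{OS} to express fractional matroid matchings.

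\begin{lemma}\label{l-key}
Every partitioned matching game satisfies $\;4f+\sum_{p\in N}m_p\leq 6v(N)$.
\end{lemma}

\begin{proof}
By scaling, we may assume that $w$ is integral. Choose real numbers $a_u$ ($u\in V$) and $a_e$ ($e\in E$), and vectors $\xi_p,\xi_p'\in\R^3$ ($p\in N$), such that all these numbers and coordinates are algebraically independent over $\mathbb Q$. Let $A$ be the $V\times V$ matrix with $A_{uu}=a_u$, with $A_{uu'}=-A_{u'u}=a_et^{w(e)}$ for each (arbitrarily oriented) edge $e=uu'$, and with all other entries zero. Denote its rows by~$A_u$. Let $X$ be the $2|V|\times3|V|$ matrix with rows
$$A_u\otimes\xi_p\quad\text{and}\quad A_u\otimes\xi'_p\qquad(p\in N,\ u\in V_p).$$
We will show that $4f\leq\delta(X)\leq 6v(N)-\sum_pm_p$.

We first look at the minors of $A$. A term of $\det A[I,J]$ corresponds to a bijection $I\to J$, which we view as a disjoint union of loops, directed cycles and directed paths. Reversing an odd cycle of length at least~$3$ changes the sign of the term, so the terms with such a cycle cancel. In each remaining term, we colour the arcs of every cycle and path alternately, ignoring loops and giving the last arc of each path the second colour. Only the last vertex of a path lies outside~$I$. Hence:
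\begin{itemize}
\item[$(*)$] the non-loop arcs of each remaining term split into a matching $M_1$ of $G[I]$ and a matching $M_2$ of $G$, and the term has degree $w(M_1)+w(M_2)$.
\end{itemize}

\noindent
{\it Claim 1: $\delta(X)\leq 6v(N)-\sum_pm_p$.}

\smallskip\noindent
By $(*)$, we have $\delta(A_{V\setminus V_p})\leq 2v(N)-m_p$ and $\delta(A)\leq 2v(N)$. In fact $\delta(A)=2v(N)$, as the term of $\det A$ that uses each edge of a maximum weight matching twice, and loops elsewhere, does not cancel.

Let $\Omega=\R^V\otimes\R^3$. For a subspace $L$ of $\Omega$, let $\varphi(L)=\delta(Y(A\otimes \mathrm{Id}_3))$, where the rows of the real matrix $Y$ form a basis of~$L$. This number is finite and does not depend on the basis. Extending a basis of $L\cap L'$ to bases of $L$ and $L'$, we obtain from (\ref{e-sub}) that
\begin{equation}\label{e-space}
\varphi(L\cap L')+\varphi(L+L')\leq\varphi(L)+\varphi(L').
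\end{equation}
Let $P_p$ be the plane spanned by $\xi_p$ and $\xi_p'$, and let
$$L_p=(\R^{V_p}\otimes P_p)\oplus(\R^{V\setminus V_p}\otimes\R^3)=(\R^V\otimes P_p)\oplus(\R^{V\setminus V_p}\otimes P_p^\perp).$$
Then $\delta(X)=\varphi(L_1\cap\dots\cap L_n)$ and $\varphi(\Omega)=3\delta(A)=6v(N)$. If we take orthonormal bases of $P_p$ and $P_p^\perp$, then the Gram matrix that determines $\varphi(L_p)$ is block diagonal. This gives
$$\varphi(L_p)=2\delta(A)+\delta(A_{V\setminus V_p})\leq\varphi(\Omega)-m_p.$$
As $(L_1\cap\dots\cap L_{p-1})+L_p=\Omega$, inequality (\ref{e-space}) shows that intersecting $L_1\cap\dots\cap L_{p-1}$ with $L_p$ decreases $\varphi$ by at least~$m_p$. Claim~1 follows.

\medskip\noindent
{\it Claim 2: $\delta(X)\geq 4f$.}

\smallskip\noindent
The minors of $X$ are integer polynomials in $t$ and the chosen numbers. By algebraic independence, substituting other values for these numbers cannot increase a degree in~$t$.

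Take $(y,z)$, $\mathcal K$ and $R$ from Lemma~\ref{l-structure}. Partition $V$ into {\it pieces}: the sets of~$\mathcal K$, the edges of $R$, and the remaining single vertices. Set $a_e=0$ for all edges between different pieces. Now $X$ is block diagonal with one block for each piece, and $\delta$ is additive over the blocks. We bound each block separately, so we may use a different substitution for each of them.

The block of a single vertex has $\delta=0$. For an edge $e\in R$, substitute the first two unit vectors for $\xi_p$ and $\xi'_p$, for all~$p$. This shows that its block has $\delta\geq 4w(e)$. By Lemma~\ref{l-structure}(i) and the fact that $D(V)\geq f$, it remains to prove that the block of each $K\in\mathcal K$ has $\delta\geq4D(K)$.

Set $a_u=0$ for all $u\in K$, so that $A[K,K]$ is skew-symmetric. For $I\subsetneq K$, let $\sigma(I)=\delta(A[I,K])$. As $K$ is rich, we can split the players into three groups that own non-empty parts $K_1,K_2,K_3$ of~$K$. For each player $p$ in group~$j$, substitute for $\xi_p$ and $\xi_p'$ the two unit vectors other than the $j$th one. The block then becomes the direct sum of the three matrices $A[K\setminus K_j,K]$. Hence, it suffices to show that
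\begin{equation}\label{e-three}
\sigma(K\setminus K_1)+\sigma(K\setminus K_2)+\sigma(K\setminus K_3)\geq 4D(K).
\end{equation}

We {\it define} $\sigma(K)=2D(K)$ and claim that $\sigma$ is submodular. Let $u_0$ minimize $y$ on~$K$. As $A[K,K]$ is skew-symmetric of odd order, $\det A[K-u,K-u_0]$ is, up to sign, the product of the Pfaffians of the principal submatrices on $K-u$ and $K-u_0$. By Lemma~\ref{l-structure}(iii),
$$\sigma(K-u)\geq 2D(K)-y_u-y_{u_0}.$$
In particular, all values of $\sigma$ are finite. Now consider a minor with row set $K-u-u'$, where $u\neq u'$. It misses two columns of $K$. By $(*)$, each of its remaining terms has at most $2k_B$ arcs inside any odd set~$B$. Summing the constraints of (\ref{e-lp}) over the arcs of the term and using Lemma~\ref{l-structure}(ii), we find that
$$\sigma(K-u-u')\leq 2D(K)-y_u-y_{u'}-2y_{u_0}.$$
Thus $\sigma(I+u)+\sigma(I+u')\geq\sigma(I+u+u')+\sigma(I)$ holds for $I=K-u-u'$. For every smaller set $I$ avoiding $u$ and $u'$, it holds by (\ref{e-sub}). These local inequalities imply that $\sigma$ is submodular. Consequently,
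$$\sigma(K\setminus K_1)+\sigma(K\setminus K_2)\geq\sigma(K)+\sigma(K_3)
\quad\text{and}\quad\sigma(K_3)+\sigma(K\setminus K_3)\geq\sigma(K).$$
Adding these two inequalities gives (\ref{e-three}). This proves Claim~2 and the lemma. \qed
\end{proof}

\restated{t-alg}{\emph{P2($\frac45$)} and \emph{P3($\frac45$)} are polynomial-time solvable for partitioned matching games with arbitrary weights and arbitrary width.}

\begin{proof}
Compute the cover of Lemma~\ref{l-cover}. If $f\leq\frac54v(N)$, scale it to an allocation, which lies in the $\frac45$-core. Otherwise, Lemma~\ref{l-key} gives $\sum_pm_p<v(N)$. Every core allocation $x$ satisfies $x_p=v(N)-x(N\setminus\{p\})\leq m_p$ for all~$p$. So in this case the core is empty. \qed
\end{proof}

\noindent
If we are told in advance that the core is non-empty, we can do a little better.

\begin{corollary}\label{c-promise}
Given a partitioned matching game with a non-empty core, an allocation in the $\frac56$-core can be found in polynomial time.
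\end{corollary}

\begin{proof}
The vector $(m_p)_{p\in N}$ dominates a core allocation, so it is a cover. By Lemma~\ref{l-key}, this cover or that of Lemma~\ref{l-cover} has total at most $\frac65v(N)$. \qed
\end{proof}

\section{The Proofs of Theorems~\ref{t-hard}--\ref{t-member}}\label{s-hard}

All our reductions start from a {\sc $3$-Sat} formula and pass through {\sc Label Cover}. An instance of the latter consists of a biregular bipartite multigraph with sides $U,U'$ and edge set $F$, label sets $\Sigma,\Sigma'$, and a map $\pi_e:\Sigma'\to\Sigma$ for each $e\in F$. A {\it labelling} $\ell$ gives labels from $\Sigma$ to vertices of $U$, and labels from $\Sigma'$ to vertices of~$U'$; it may leave vertices unlabelled. It {\it satisfies} $e=uu'$ if both ends are labelled and $\pi_e(\ell(u'))=\ell(u)$.

The PCP Theorem~\cite{ALMSS,AS} and parallel repetition~\cite{Ra} give the following (see~\cite{Fe} for regularity). For every $s_0>0$, there is a polynomial-time reduction from {\sc $3$-Sat} to {\sc Label Cover}, with label sets and degrees depending only on $s_0$. If the formula is satisfiable, then some labelling satisfies all edges. Otherwise, no labelling satisfies more than a fraction $s_0$ of the edges.

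To prove that a core is non-empty, we must also control very small coalitions. We therefore need a bound that scales with the number of labelled vertices. We obtain it by composing with an expander, in the spirit of fortification~\cite{Mo}.

\begin{lemma}\label{l-label}
For every $s>0$, there is a polynomial-time reduction from {\sc $3$-Sat} to {\sc Label Cover}, with label sets and degrees depending only on $s$, such that:
\begin{enumerate}
\item[(i)] if the formula is satisfiable, then some labelling satisfies all edges;
\item[(ii)] otherwise, every labelling of a fraction $\rho$ of $U$ and a fraction $\rho'$ of $U'$ satisfies at most a fraction $s(\rho+\rho')$ of the edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from the above reduction with $s_0=s^2/4$. Construct a $d$-regular multigraph on $U'$ whose normalized adjacency matrix $H$ has all non-trivial eigenvalues at most $s/2$ in absolute value, where $d$ depends only on~$s$. A power of a constant-degree expander with added loops will do (see~\cite{Di}).

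A new label of $u'\in U'$ is a $d$-tuple of old labels, one for each of its neighbours $u'_1,\ldots,u'_d$ in the expander. For every $j$ and every old edge $e=uu'_j$, create a new edge $uu'$ whose map applies $\pi_e$ to the $j$th entry. The new instance is biregular and satisfies~(i).

Now let the formula be unsatisfiable, and consider a labelling as in~(ii). Let each old vertex of $U'$ take its label from a random one of the $d$ entries that represent it, if that entry is defined. In expectation, this satisfies the same fraction of the old edges, so this fraction is at most~$s_0$. This proves (ii) if $\rho+\rho'\geq s/2$.

Suppose that $\rho+\rho'<s/2$. Let $g(u')$ be the fraction of the old edges at $u'$ whose end in $U$ is labelled, and let $h$ be the indicator function of the labelled part of~$U'$. Then $\E g^2\leq\E g=\rho$. The fraction of the new edges with two labelled ends is $\E[h\cdot Hg]\leq\rho\rho'+\frac s2\sqrt{\rho\rho'}\leq s(\rho+\rho')$. \qed
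\end{proof}

A {\it clique game} is a uniform partitioned matching game in which every component of $G$ is a $K_2$, a $K_3$ or a~$K_4$. Its {\it standard allocation} pays each player $\frac13$ for each of its vertices in a triangle and $\frac12$ for each of its other vertices. The excess of a coalition $S$ is then a sum over the cliques. Give a vertex the sign $+1$ if its owner is in $S$, and $-1$ otherwise. A clique whose vertices have signs $\chi_1,\chi_2,\ldots$ contributes
\begin{equation}\label{e-excess}
K_2:\ \frac{1-\chi_1\chi_2}{4},\quad\
K_3:\ \frac{\chi_1\chi_2\chi_3}{4}-\frac{\chi_1+\chi_2+\chi_3}{12},\quad\
K_4:\ \frac{1-\chi_1\chi_2\chi_3\chi_4}{4}.
\end{equation}
In particular, a triangle with $0,1,2,3$ vertices in $V_S$ contributes $0,\frac13,-\frac13,0$, respectively.

In the next proof, the triangles are the queries of H\aa stad's three-bit test~\cite{Ha}, without folding. The $K_4$s cost the intended coalitions almost nothing, but they offset what any other coalition gains on the triangles. We use several layers, as in multilayered PCPs~\cite{DGKR}, and arrange them in a cycle so that the terms depending on the density of a coalition cancel.

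\begin{lemma}\label{l-main}
For every $\beta<\frac54$, there are a constant $c$ and a polynomial-time reduction from {\sc $3$-Sat} to clique games of width at most $c$, such that:
\begin{enumerate}
\item[(i)] if the formula is satisfiable, then every cover has total greater than $\beta v(N)$;
\item[(ii)] otherwise, the standard allocation is in the core.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose positive integers $k,T$ and rationals $\gamma,\eta\in(0,\frac12)$ with
\begin{equation}\label{e-par1}
(1-2^{-k})\,T\,(5-6k\gamma)>\beta\,(T+1)(4+\eta).
\end{equation}
Then choose $\tau>0$, a positive integer $d$ and finally $s>0$ with
\begin{equation}\label{e-par2}
\tau+(1-2\gamma)^d+sd^2/\tau^4\leq\eta/8.
\end{equation}
Take the {\sc Label Cover} instance of Lemma~\ref{l-label} for this~$s$.

For $i=0,\ldots,T$, {\it layer} $i$ has question set $(U')^i\times U^{T-i}$ and label set $\Sigma_i=(\Sigma')^i\times\Sigma^{T-i}\times\{1,\ldots,k\}$. The players are the triples $(i,q,\mathbf a)$, where $q$ is a question of layer $i$ and $\mathbf a\in\F_2^{\Sigma_i}$. A tuple $\bar e=(e_1,\ldots,e_T)\in F^T$ with $e_j=u_ju_j'$ determines the questions
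$$q_i=(u'_1,\ldots,u'_i,u_{i+1},\ldots,u_T)\qquad(i=0,\ldots,T).$$

For each $\bar e$ we have $T+1$ {\it steps}. In step $i$, the {\it upper} layer is $i$ and the {\it lower} layer is $i-1$ modulo $T+1$. We identify a vector of either layer with the player that has this vector and the question determined by~$\bar e$. Choose independent uniformly random vectors $\mathbf a,\mathbf a'$ of the lower layer and $\mathbf b$ of the upper layer. Define two more vectors of the upper layer as follows.
\begin{itemize}
\item If $i\geq1$, let $\pi:\Sigma_i\to\Sigma_{i-1}$ apply $\pi_{e_i}$ to the $i$th coordinate and keep the others. Let $\mathbf z$ have independent entries, each equal to $1$ with probability~$\gamma$. Set
$$\mathbf b_1=\mathbf b+\mathbf a\circ\pi+\mathbf z\quad\text{and}\quad\mathbf b_2=\mathbf b+(\mathbf a+\mathbf a')\circ\pi+\mathbf z.$$
\item If $i=0$, let $\mathbf b_1=\mathbf b_2$ be uniformly random and independent of $\mathbf a,\mathbf a',\mathbf b$.
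\end{itemize}
For each outcome, of probability $\omega$ say, add the following disjoint cliques to $G$:
\begin{itemize}
\item $2Q\omega$ triangles, with owners $\mathbf a,\mathbf b,\mathbf b_1$;
\item $Q\omega$ copies of $K_4$, with owners $\mathbf a,\mathbf a',\mathbf b,\mathbf b_2$;
\item $\eta Q\omega$ copies of $K_2$, with owners $\mathbf a,\mathbf a'$.
\end{itemize}
Here, $Q$ is a constant that makes all these numbers integers. A player may own several vertices of one clique. The construction takes polynomial time. Each question arises from a bounded number of tuples $\bar e$, so the width is bounded by a constant. Moreover,
$$v(N)=Q|F|^T(T+1)(4+\eta).$$

\noindent
{\it Proof of (i).} Let $\ell$ be a labelling that satisfies all edges, and apply it to questions coordinatewise. For $I\subseteq\{1,\ldots,k\}$, let $S_I$ be the coalition of all players $(i,q,\mathbf a)$ with $\sum_{j\in I}\mathbf a(\ell(q),j)=1$ in~$\F_2$.

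Let $I\neq\emptyset$, and consider a step $i\geq 1$. Each of the five random players is in $S_I$ with probability $\frac12$, and for $\mathbf a$ and $\mathbf b$ these events are independent. With probability at least $1-k\gamma$, the vector $\mathbf z$ vanishes on all the labels $(\ell(q_i),j)$. Both the triangle and the $K_4$ then have an even number of vertices owned by~$S_I$. So the expected value to $S_I$ of the triangle is at least $\frac34-k\gamma$, and that of the $K_4$ is at least $1-k\gamma$. Hence $v(S_I)\geq Q|F|^T\,T(\frac52-3k\gamma)$.

Now choose $I$ uniformly at random among all subsets. Each player is in $S_I$ with probability $0$ or~$\frac12$. By (\ref{e-par1}), every cover $x$ satisfies
$$x(N)\geq2\,\E\,x(S_I)\geq2\,\E\,v(S_I)>\beta v(N).$$

\noindent
{\it Proof of (ii).} Let $S$ be any coalition. Fix $\bar e$, and define $g_i:\F_2^{\Sigma_i}\to\{-1,1\}$ by setting $g_i(\mathbf a)=1$ if and only if $(i,q_i,\mathbf a)\in S$. We use the Fourier coefficients $\hat g_i(J)=\E_{\mathbf a}[g_i(\mathbf a)(-1)^{\sum_{j\in J}\mathbf a(j)}]$ for $J\subseteq\Sigma_i$. Their squares sum to~$1$, and $\Var g_i=\sum_{J\neq\emptyset}\hat g_i(J)^2$.

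Consider step $i$, and let $g$ and $h$ be the functions of its lower and upper layer, with means $\mu$ and~$\nu$. First let $i\geq1$. For $J\subseteq\Sigma_i$, let $\pi_2(J)$ be the set of labels with an odd number of $\pi$-preimages in~$J$. Fourier expansion gives
\begin{align*}
\E[g(\mathbf a)h(\mathbf b)h(\mathbf b_1)]&=\textstyle\sum_J\hat h(J)^2(1-2\gamma)^{|J|}\,\hat g(\pi_2(J)),\\
\E[g(\mathbf a)g(\mathbf a')h(\mathbf b)h(\mathbf b_2)]&=\textstyle\sum_J\hat h(J)^2(1-2\gamma)^{|J|}\,\hat g(\pi_2(J))^2.
\end{align*}
These two expectations differ from $\mu r$ and $\mu^2r$, respectively, by at most $\Delta_i$, where
$$r=\sum_{\pi_2(J)=\emptyset}\hat h(J)^2(1-2\gamma)^{|J|},\qquad
\Delta_i=\sum_{\pi_2(J)\neq\emptyset}\hat h(J)^2(1-2\gamma)^{|J|}\,|\hat g(\pi_2(J))|.$$
For $i=0$, the same holds with $r=\nu^2$ and $\Delta_0=0$. In both cases $\nu^2\leq r\leq1$. By (\ref{e-excess}), the cliques of this step contribute to the excess of $S$ at least $Q$ times
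\begin{align*}
&\frac{\mu r}{2}-\frac{\mu+2\nu}{6}+\frac{1-\mu^2r}{4}+\frac\eta4\Var g-\Delta_i\\
&\qquad=\frac{(1-r)(1-\mu)^2}{4}+\frac{r-\mu^2}{4}+\frac{\mu-\nu}{3}+\frac\eta4\Var g-\Delta_i\\
&\qquad\geq\frac{\nu^2-\mu^2}{4}+\frac{\mu-\nu}{3}+\frac\eta4\Var g-\Delta_i.
\end{align*}
Each layer is the lower layer of one step and the upper layer of one step. So the first two terms of the last line cancel when we sum over the steps, and we are left with $\frac\eta4\sum_{i=0}^T\Var g_i-\sum_{i=1}^T\Delta_i$. From now on, we take expectations over a uniformly random~$\bar e$. To show that $S$ has non-negative excess, it suffices to prove that
\begin{equation}\label{e-error}
\E\,\Delta_i\leq\frac\eta8\,(\E\Var g_{i-1}+\E\Var g_i)\qquad(i=1,\ldots,T).
\end{equation}

We prove (\ref{e-error}) for every fixed choice of the edges $e_j$ with $j\neq i$. Then $g=g_{i-1}$ depends only on $u_i$, and $h=g_i$ depends only on~$u'_i$. Call $J$ {\it good} if $|J|\leq d$, $\pi_2(J)\neq\emptyset$ and $|\hat g(\pi_2(J))|\geq\tau$. Let $\Theta$ be the sum of $\hat h(J)^2$ over all good sets~$J$. Then
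\begin{equation}\label{e-split}
\Delta_i\leq(\tau+(1-2\gamma)^d)\Var h+\Theta.
\end{equation}

We define a random labelling of the {\sc Label Cover} instance. The {\it list} of $u_i\in U$ is the union of all sets $J'$ with $|J'|\leq d$ and $|\hat g(J')|\geq\tau$. It has at most $d/\tau^2$ elements, and it is empty unless $\Var g\geq\tau^2$. If the list is non-empty, we label $u_i$ with the $i$th coordinate of a random element of it. For $u'_i\in U'$, we choose a set $J$ with probability $\hat h(J)^2$. If $J\neq\emptyset$, we label $u'_i$ with the $i$th coordinate of a random element of~$J$. The expected labelled fractions of $U$ and $U'$ are at most $\E\Var g/\tau^2$ and $\E\Var h$, respectively.

Every good set has an element that $\pi$ maps into the list of~$u_i$. So $e_i$ is satisfied with probability at least $\Theta\tau^2/d^2$. By Lemma~\ref{l-label}(ii),
$$\E\,\Theta\leq\frac{sd^2}{\tau^4}\,(\E\Var g+\E\Var h).$$
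Together with (\ref{e-par2}) and (\ref{e-split}), this yields (\ref{e-error}). \qed
\end{proof}

\restated{t-hard}{For every $\alpha>\frac45$ there is a constant $c$ such that \emph{P2($\alpha$)} and \emph{P3($\alpha$)} are co-\NP-hard for uniform partitioned matching games of width at most~$c$.}

\begin{proof}
Apply Lemma~\ref{l-main} with $\beta=1/\alpha$. An unsatisfiable formula yields a non-empty core, and a satisfiable formula yields an empty $\alpha$-core. \qed
\end{proof}

\noindent
To reduce the width, we replace each player by a well-connected graph of small players, as in the degree reduction of Papadimitriou and Yannakakis~\cite{PY}. We then pass to $b$-matching games by the root construction of~\cite[Theorem~3]{BBKPP}. That construction uses heavy edges, but for clique games unit weights turn out to be enough.

\restated{t-three}{There is a constant $\alpha<1$ such that \emph{P1($\alpha$)}--\emph{P3($\alpha$)} are co-\NP-hard for uniform partitioned matching games of width at most~$3$, and for uniform $b$-matching games with $b\leq 3$.}

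\begin{proof}
Let $(N,v)$ be the clique game of Lemma~\ref{l-main} for $\beta=\frac65$, of width at most~$c$. Note that every clique game satisfies $|V|\leq3v(N)$.

\medskip\noindent
{\it Width $3$.} For each $p\in N$, we build a graph $H_p$. Its nodes are the elements of $V_p$, called {\it terminals}, and the triples $(u,u',j)$ with distinct $u,u'\in V_p$ and $j\in\{1,2\}$. For each $u$ and $j$, join $u$ and the nodes $(u,\cdot,j)$ into a path that starts at~$u$. Also join each $(u,u',j)$ to $(u',u,j)$. Terminals have degree at most~$2$, the other nodes have degree at most~$3$, and $H_p$ has $h_p\leq3c|V_p|$ edges.

Two terminals $u,u'$ are joined by two edge-disjoint paths whose inner nodes all have first entry $u$ or~$u'$. Hence, a cut of $H_p$ with at least $j$ terminals on each side has at least $2j$ edges.

We define a clique game $(N',v')$ of width at most~$3$ whose players are the nodes of all the graphs~$H_p$. Each terminal owns the corresponding vertex of~$G$. For each edge of each $H_p$, we add a new $K_2$ that is owned by the two ends of this edge. Let $h=\sum_ph_p\leq9c\,v(N)$. Then $v'(N')=v(N)+h$.

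Suppose that the formula is unsatisfiable, and let $S'\subseteq N'$. Let $S$ consist of the players $p$ that have more than half of their terminals in~$S'$. Let $j_p=\min\{|V_p\cap S'|,|V_p\setminus S'|\}$. Changing the sign of one vertex changes the contribution (\ref{e-excess}) of its clique by at most~$\frac23$. As $S$ has non-negative excess, the old cliques contribute at least $-\frac23\sum_pj_p$ to the excess of~$S'$. The new cliques contribute at least $\frac12\sum_p2j_p$. So the standard allocation of $(N',v')$ is in the core.

Suppose that the formula is satisfiable, and let $x'$ be a cover of $(N',v')$. Setting $x_p=x'(V(H_p))-h_p$ gives a cover of $(N,v)$. Hence
$$x'(N')>\tfrac65v(N)+h\geq(1+\epsilon)v'(N'),\qquad\text{where }\epsilon=\frac1{5(1+9c)}.$$

\noindent
{\it Capacities at most $3$.} Now let $(N,v)$ be any clique game. For each $p\in N$, add a vertex $r_p$ to $G$ that is adjacent to all of~$V_p$. Set $b(r_p)=|V_p|$, and $b(u)=2$ for $u\in V$. Let $(N^*,v^*)$ be the resulting uniform $b$-matching game.

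Let $S^*\subseteq N^*$ and $S=\{p\mid r_p\in S^*\}$. Suppose that a $b$-matching on $S^*$ has $i$ edges inside a clique $K$ of $G$, and $j$ edges from $K$ to the new vertices. Then $2i+j\leq2|K\cap S^*|$ and $j\leq|K\cap V_S|$. It follows that $i+j\leq|K\cap S^*|+\lfloor|K\cap V_S|/2\rfloor$. Summing over the cliques gives
$$v^*(S^*)\leq|V\cap S^*|+v(S),$$
and equality holds if $V\cap S^*=V_S$. In particular, $v^*(N^*)=|V|+v(N)$.

Hence, if the standard allocation $x$ is in the core of $(N,v)$, then paying $x_p$ to each $r_p$ and $1$ to each $u\in V$ gives a core allocation of $(N^*,v^*)$. Conversely, every cover $x^*$ of $(N^*,v^*)$ yields a cover of $(N,v)$ of total $x^*(N^*)-|V|$, which pays $x^*_{r_p}+x^*(V_p)-|V_p|$ to player~$p$.

We apply this construction to the game of width at most~$3$ built above. Then $b\leq3$. For a satisfiable formula, every cover has total greater than $(1+\epsilon/4)v^*(N^*)$. So the theorem holds with $\alpha=1/(1+\epsilon/4)$. \qed
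\end{proof}

\begin{remark}\label{r-b}
The games of Lemma~\ref{l-main} satisfy $|V|\leq\frac52v(N)$. Applying the last construction to them directly shows that, for every $\alpha>\frac{14}{15}$, P2($\alpha$) and P3($\alpha$) are co-\NP-hard for uniform $b$-matching games with bounded capacities.
\end{remark}

\noindent
Our last proof uses layers whose label sets grow very quickly.

\restated{t-member}{For every $\alpha>0$, \emph{P1($\alpha$)} is co-\NP-hard for uniform partitioned matching games, even if $G$ is a disjoint union of stars.}

\begin{proof}
Fix an integer $T$ with $(T-1)/8>1/\alpha$. For $i=1,\ldots,T$ in turn, we define a {\sc Label Cover} instance $\Lambda_i$ and a set $\Gamma_i$. Let $\theta_i=1+|\Gamma_1|+\dots+|\Gamma_{i-1}|$. Obtain $\Lambda_i$ from the given formula by Lemma~\ref{l-label} with $s=1/(T^2\theta_i^3)$. Denote its label sets by $\Sigma_{(i)}$ and $\Sigma'_{(i)}$, and let $\Gamma_i=\Sigma'_{(1)}\times\dots\times\Sigma'_{(i-1)}\times\Sigma_{(i)}$. All these sets have constant size.

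A tuple $\bar e=(e_1,\ldots,e_T)$, where $e_i=u_iu_i'$ is an edge of $\Lambda_i$, determines the questions $q_i=(u'_1,\ldots,u'_{i-1},u_i)$. For $i<j$, it also determines the map $\pi_{ij}:\Gamma_j\to\Gamma_i$ that keeps the first $i-1$ coordinates, applies $\pi_{e_i}$ to the $i$th and drops the rest.

We first define a game $(N,v)$. Its players are the triples $(i,q_i,\lambda)$ with $\lambda\in\Gamma_i$. For every $\bar e$, every $i<j$ and every $\lambda\in\Gamma_i$, add a star whose centre is owned by $(i,q_i,\lambda)$. This star has one leaf for each $\lambda'\in\pi_{ij}^{-1}(\lambda)$, owned by $(j,q_j,\lambda')$. For each player~$p$, let $x_p$ be four times the number of tuples $\bar e$ that give the question of~$p$.

Given a coalition $S$ and a tuple $\bar e$, let $S_i=\{\lambda\mid(i,q_i,\lambda)\in S\}$, $c_i=|S_i|$ and $v_{ij}=|S_i\cap\pi_{ij}(S_j)|$. Then $v_{ij}\leq\min\{c_i,c_j\}$, and
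$$x(S)=4\sum_{\bar e}\sum_ic_i,\qquad v(S)=\sum_{\bar e}\sum_{i<j}v_{ij}.$$
If the formula is satisfiable, then labellings that satisfy all edges define a coalition $S$ with $c_i=v_{ij}=1$ throughout. For this coalition, $x(S)=\frac8{T-1}v(S)<\alpha v(S)$.

Now let the formula be unsatisfiable. We show that $x$ is a cover by distinguishing three kinds of pairs $i<j$.

\medskip\noindent
{\bf Case 1.} $c_j\geq\theta_i$.\\
For fixed $\bar e$ and $j$, let $i^*$ be the largest such $i$. These pairs contribute at most $c_j+|\Gamma_1|+\dots+|\Gamma_{i^*-1}|\leq2c_j$.

\medskip\noindent
{\bf Case 2.} $c_j<\theta_i$ and $c_i\geq T\theta_i$.\\
For fixed $\bar e$ and $i$, these pairs contribute at most $T\theta_i\leq c_i$.

\medskip\noindent
{\bf Case 3.} $c_j<\theta_i$ and $c_i<T\theta_i$.\\
Fix $i$, $j$ and all edges of $\bar e$ except $e_i$. Then $S_i$ depends only on $u_i$, and $S_j$ depends only on~$u'_i$. Label $u_i$ and $u_i'$ with the $i$th coordinate of a random element of $S_i$ and $S_j$, respectively, whenever the set is non-empty. If Case~3 applies and $v_{ij}\geq1$, then $e_i$ is satisfied with probability at least $1/(T\theta_i^2)\geq v_{ij}/(T\theta_i^3)$. The labelled fractions are at most $\E c_i$ and $\E c_j$, where we average over~$e_i$. By Lemma~\ref{l-label}(ii), the average contribution of the pair $i<j$ in this case is at most $(\E c_i+\E c_j)/T$.

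\medskip\noindent
Adding up the three cases gives $v(S)\leq(2+1+1)\sum_{\bar e}\sum_ic_i=x(S)$.

It remains to turn $x$ into an allocation. Add a new player $0$ with $x_0=v(N)$. For each $p\in N$, add $x_p$ disjoint edges, each with one end owned by $p$ and one end owned by~$0$. A coalition $S\subseteq N$ keeps its value. The coalition $S\cup\{0\}$ has value $x(S)+v(S)\leq x(S)+x_0$, with equality for $S=N$. So $x$ is now an allocation. It is in the core if the formula is unsatisfiable, and it is not in the $\alpha$-core otherwise. \qed
\end{proof}

\section{Conclusions}\label{s-con}

We classified P1($\alpha$)--P3($\alpha$) for partitioned matching games for every constant~$\alpha$. The threshold for P2 and P3 is $\frac45$, with or without weights, and P1 is hard for every $\alpha>0$. Three questions remain open.
\begin{enumerate}
\item What is the threshold for a fixed width, in particular for width~$3$? The constant in Theorem~\ref{t-three} is very close to~$1$, and we made no attempt to optimize it.
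\item What is the threshold for $b$-matching games? By Remark~\ref{r-b}, it is at most $\frac{14}{15}$ unless ${\sf P}=\NP$.
\item Is the factor $\frac56$ of Corollary~\ref{c-promise} best possible? Our reductions do not apply here, as they do not always produce a game with a non-empty core.
\end{enumerate}

\end{document}
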